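\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp lower bounds for harmonic functions]{An elementary proof of the sharp lower bounds for harmonic functions near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth compact manifold with boundary, Wang and Zhang \cite{WZ} proved a sharp exponential lower bound, in terms of the frequency, for the $L^2$ norm of a harmonic function on the hypersurfaces parallel to the boundary. Their proof uses the symbol calculus of the Dirichlet-to-Neumann operator and the sharp G\aa rding inequality. We give a short proof that uses only Green's formula and the inequalities of Cauchy--Schwarz and Gr\"onwall. It also gives a better exponent, which involves only the largest principal curvature. For Steklov eigenfunctions this is the exponent that Galkowski and Toth \cite{GT} obtained on analytic manifolds up to an $\eps$-loss.
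\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected smooth Riemannian manifold $(\Omega,h)$ of dimension $n+1\ge2$, with nonempty smooth boundary $M$ and induced boundary metric $g$. Given a nonzero $f\in L^2(M)$, we write $u=\mathcal Hf$ for the solution of
\begin{equation}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
u=f&\text{on }M,
\end{cases}
\end{equation}
and we define its frequency by
\begin{equation}
\Lambda=\frac{\int_\Omega|\nabla u|^2}{\int_M f^2}\in[0,\infty].
\end{equation}
When the outward normal derivative of $u$ equals $\la f$, the function $u=u_\la$ is a Steklov eigenfunction and $\Lambda=\la$. The surveys \cite{GP,CGGS} give background on the Steklov problem.

This paper concerns the main theorem of Wang--Zhang \cite[Theorem 1]{WZ}, which limits how fast $u$ can decay away from $M$ in terms of $\Lambda$. We prove it, in a stronger form, without microlocal analysis. The upper bounds in \cite{WZ} are a separate matter and are not discussed here.

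\subsection{Geometric quantities}
Let $\phi(t,x)$ be the point at time $t$ on the unit speed geodesic that leaves $x\in M$ in the inward normal direction. Let $\delta$ be the supremum of those $\tau$ for which $\phi$ is injective on $[0,\tau]\times M$. For $0\le t<\delta$ put
\[
\Omega_t=\{\omega\in\Omega:\dist(\omega,M)\ge t\},\qquad \Sigma_t=\partial\Omega_t .
\]
The map $\phi$ gives Fermi coordinates $(t,x)\in[0,\delta)\times M$. In them $\Sigma_t=\{t\}\times M$, the unit normal pointing into $\Omega_t$ is $\partial_t$, and
\[
h=dt^2+g_t,\qquad g_0=g.
\]
The Weingarten map $\mathcal W_{t,x}$ of $\Sigma_t$ is determined by $\partial_tg_t=-2g_t(\mathcal W_{t,x}\,\cdot,\cdot)$. Its eigenvalues $k_1\le\dots\le k_n$ are the principal curvatures, and they are positive on a Euclidean ball.

The exponent in \cite{WZ} is
\begin{equation}
K(t)=\int_0^te^{\int_0^s\Theta(\tau)d\tau}ds,\qquad
\Theta(t)=\max_{\Sigma_t}\,(k_n-\Tr\mathcal W)+\max_{\Sigma_t}\,\Tr\mathcal W .
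\end{equation}
We shall work instead with
\begin{equation}
K_0(t)=\int_0^te^{\int_0^s\kappa(\tau)d\tau}ds,\qquad \kappa(t)=\max_{\Sigma_t}k_n .
\end{equation}
The maximum of a sum is at most the sum of the maxima. Hence $\kappa\le\Theta$ and
\begin{equation}\label{compare}
K_0(t)\le K(t).
\end{equation}

\subsection{Lower bounds}
Our result is the following.

\begin{theorem}\label{thm1}
For each $\delta_0\in(0,\delta)$ there are constants $C_0,C_1>0$, depending only on $(\Omega,h)$ and $\delta_0$, such that
\begin{equation}\label{main}
\|\mathcal Hf\|_{L^2(\Sigma_t)}\ \ge\ e^{-(\Lambda+C_0)K_0(t)}\|f\|_{L^2(M)}\ \ge\ C_1e^{-\Lambda K(t)}\|f\|_{L^2(M)}
\end{equation}
for all nonzero $f\in L^2(M)$ and all $0\le t\le\delta_0$.
\end{theorem}

The inequality between the outer terms is \cite[Theorem 1]{WZ}. If $\Lambda=\infty$, we read $\Lambda\cdot0$ as $0$, and there is nothing to prove. The exponent $K_0$ is attained on Euclidean balls, and it is strictly smaller than $K$ on prolate spheroids; see Section \ref{sharp}. Taking $\Lambda=\la$ gives a bound for Steklov eigenfunctions.

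\begin{corollary}\label{cor1}
With $C_0$ as above, every Steklov eigenfunction satisfies
\begin{equation}
\|u_\la\|_{L^2(\Sigma_t)}\ge e^{-(\la+C_0)K_0(t)}\|u_\la\|_{L^2(M)},\qquad 0\le t\le\delta_0 .
\end{equation}
\end{corollary}

The function $K_0$ is taken from Galkowski--Toth \cite[Theorems 2 and 3]{GT}. For real analytic $\Omega$ and $M$, they used analytic microlocal analysis and Carleman estimates to show that
\begin{equation}
\|u_\la\|_{L^2(\Sigma_t)}+\la^{-1}\|\partial_tu_\la\|_{L^2(\Sigma_t)}\ge c_{\eps}\,e^{-\eps\la}e^{-\la K_0(t)}\|u_\la\|_{L^2(M)}
\end{equation}
for fixed $t\in(0,\delta)$, $\eps>0$ and large $\la$. Wang--Zhang \cite{WZ} removed the analyticity, the $\eps$-loss and the normal derivative, with $K$ in place of $K_0$. Corollary \ref{cor1} removes all three and keeps $K_0$.

Like \cite{WZ}, we differentiate a frequency function of the type introduced by Almgren \cite{A79} and Garofalo--Lin \cite{GL}. The difficulty is to compare the tangential and normal energies on $\Sigma_t$ with the exact curvature coefficient and an error of size $\int_{\Sigma_t}u^2$. The proof in \cite{WZ} does this with three tools: a pseudodifferential factorization of $\Delta$, the subprincipal symbol of the Dirichlet-to-Neumann operators of the domains $\Omega_t$, and the sharp G\aa rding inequality. We replace all three by differentiating one explicit function of $t$, namely $F$ in \eqref{F}.

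Our argument belongs to the logarithmic convexity method of Agmon \cite{Ag} and Agmon--Nirenberg \cite{AN}. Its closest predecessor is Mangoubi \cite[Section 5]{Ma}, who differentiates the difference of the two energies on geodesic spheres and integrates from the center. This is a form of the Rellich identity. Berge \cite{Be} applied that identity to general level sets, and Di Cristo--Rondi \cite{DR} applied it to parallel hypersurfaces to prove upper bounds. Cutting off the normal field in a collar is familiar from Steklov eigenvalue estimates \cite{PS,GKLP}, and a related equipartition of energy appears in \cite[Lemma 3.2]{FPS}.

In \cite{Ma,Be} the bulk term of the Rellich identity is bounded by a multiple of the Dirichlet energy, and the resulting coefficient is in general larger than $\kappa$. We avoid this loss in two ways. We absorb the whole area density into $u$ by the classical Liouville substitution, which removes the mean curvature from the leading terms. We then weight the energy so that its leading terms cancel or have a sign.

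\subsection{Organization of the paper}
Section 2 contains the substitution and the weight. Section 3 contains the proof of Theorem \ref{thm1} and two examples.

\subsection{Notations}
We fix $T\in(\delta_0,\delta)$. The letter $C$ and the implied constants in $O(\cdot)$ depend only on $\delta_0$, $T$ and the metrics $g_t$ for $0\le t\le T$. A prime or a subscript $t$ on a function denotes its $t$-derivative, and $d_x$ is the differential along $M$. Functions are real valued. For complex data, read products as real inner products on $\mathbb C=\R^2$.

\section{Preliminaries}

Let $d\mu=\gamma\,dx$ be the Riemannian measure of $(M,g)$. Write the measure of $\Sigma_t$ as $m^2d\mu$, where $m=(\det g_t/\det g)^{1/4}$ is smooth and positive on $[0,T]\times M$. Let $g^{ij}=g^{ij}(t,x)$ be the inverse of $g_t$, and define
\[
L_t=-\gamma^{-1}\partial_i\big(\gamma g^{ij}\partial_j\big),\qquad\text{so that}\qquad
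\int_M(L_tw)\,\tilde w\,d\mu=\int_Mg^{ij}\,\partial_iw\,\partial_j\tilde w\,d\mu .
\]

\begin{lemma}\label{lem1}
Let $V=(m_{tt}-L_tm)/m$. If $u$ is harmonic, then $v=mu$ satisfies
\begin{equation}\label{eq}
v_{tt}=L_tv+Vv .
\end{equation}
\end{lemma}

\begin{proof}
For each coordinate derivative $\partial$ we have $m^2\partial u=m\,\partial v-v\,\partial m$. Therefore
\[
m^2\Delta u=\partial_t(m^2u_t)+\gamma^{-1}\partial_i\big(\gamma g^{ij}m^2\partial_ju\big)
=m(v_{tt}-L_tv)-v(m_{tt}-L_tm).\qedhere
\]
\end{proof}

The curvature enters in one way only. By the definition of $\mathcal W$, we have $\partial_t|\xi|_{g_t}^2=2\langle\mathcal W^*\xi,\xi\rangle_{g_t}$ for every covector $\xi$ on $M$. Hence
\begin{equation}\label{kappa}
\kappa(t)=\max_{(x,\xi)\in S^*M}\partial_t\log|\xi|_{g_t},\qquad\text{and in particular}\qquad
\partial_t|\xi|_{g_t}^2\le2\kappa(t)|\xi|_{g_t}^2,
\end{equation}
where $S^*M$ is the unit cosphere bundle of $g$.

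\begin{lemma}\label{lem2}
There is a $C^1$ function $\psi\ge0$ on $[0,T]$, with $\psi'$ Lipschitz, such that
\begin{equation}\label{psi}
\psi=1/K_0'\ \text{ on }[0,\delta_0],\qquad \psi(T)=\psi'(T)=0,\qquad \psi'+\kappa\psi\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\partial_t\log|\xi|_{g_t}$ is smooth on the compact set $[0,T]\times S^*M$, so $\kappa$ is Lipschitz by \eqref{kappa}. Take $\psi(t)=\chi(t)e^{-\int_0^t\kappa}$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,\delta_0]$, and vanishes near $T$. Then $\psi'+\kappa\psi=\chi'e^{-\int_0^t\kappa}\le0$.
\end{proof}

\section{Exponential lower bounds}

\subsection{Proof of Theorem \ref{thm1}}
The second inequality in \eqref{main} follows from \eqref{compare}, with $C_1=e^{-C_0K_0(\delta_0)}$. For the first we may assume $\Lambda<\infty$, that is, $f\in H^{1/2}(M)$. Both sides are continuous in $f\in H^{1/2}(M)\setminus\{0\}$ by the trace theorem. So we may take $f$ smooth, and then $u$ is smooth up to $M$.

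With $v=mu$ and $0\le t\le T$, let
\[
H(t)=\int_{\Sigma_t}u^2=\int_Mv^2\,d\mu,\qquad
p(t)=\int_Mv_t^2\,d\mu,\qquad
q(t)=\int_M|d_xv|_{g_t}^2\,d\mu,
\]
and let
\begin{equation}\label{F}
E=q-p+\int_MVv^2\,d\mu,\qquad F=2\psi E+\psi'H' .
\end{equation}

\medskip
\noindent\emph{Step 1: the variation of $H$.} Green's formula on $\Omega_t$ gives
\begin{equation}\label{H1}
H'=2\int_{\Sigma_t}uu_t+2\int_{\Sigma_t}\frac{m_t}{m}u^2=-2\int_{\Omega_t}|\nabla u|^2+O(H).
\end{equation}
Thus $H'\le AH$ with $A=2\max|m_t/m|$. By Gr\"onwall's inequality, $H(s)\le e^{AT}H(t)$ for $t\le s\le T$. Also $|H'|\le2AH-H'$. Integrating these two bounds, we get
\begin{equation}\label{tail}
\int_t^T\big(H+|H'|\big)\,ds\le CH(t).
\end{equation}

\medskip
\noindent\emph{Step 2: a lower bound for $F$.} We have $H'=2\int_Mvv_t\,d\mu$, so \eqref{eq} gives $H''=2p+2q+2\int_MVv^2\,d\mu$. We use this identity in the two forms
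\begin{equation}\label{H2}
H''-2E=4p,\qquad H''+2E=4q+O(H).
\end{equation}
When we differentiate $E$, the terms in which the derivative falls on $v$ add up to
\[
2\int_M(L_tv+Vv-v_{tt})\,v_t\,d\mu=0 .
\]
Only the derivatives of the coefficients remain, and \eqref{kappa} yields
\begin{equation}\label{E1}
E'=\int_M\big((\partial_tg^{ij})\,\partial_iv\,\partial_jv+V_tv^2\big)\,d\mu\le2\kappa q+CH .
\end{equation}
The function $F$ is Lipschitz. By \eqref{H2}, \eqref{E1} and \eqref{psi}, for almost every $t$,
\begin{align*}
F'&=2\psi E'+\psi'(H''+2E)+\psi''H'\\
&\le4(\kappa\psi+\psi')\,q+C\big(H+|H'|\big)\\
&\le C\big(H+|H'|\big).
\end{align*}
Since $F(T)=0$, integration over $[t,T]$ and \eqref{tail} show that
\begin{equation}\label{key}
F(t)\ge-CH(t).
\end{equation}

\medskip
\noindent\emph{Step 3: the frequency.} By Cauchy--Schwarz, $(H')^2\le4pH$. Wherever $H>0$, it follows from \eqref{H2} and \eqref{key} that
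\begin{equation}\label{mono}
\Big(\psi\frac{H'}{H}\Big)'\ \ge\ \frac{\psi(H''-4p)+\psi'H'}{H}\ =\ \frac FH\ \ge\ -C .
\end{equation}
At $t=0$ we have $\psi=1$, and $H'/H\ge-2\Lambda-A$ by \eqref{H1}. Let $t\le\delta_0$ be such that $H>0$ on $[0,t)$. Integrating \eqref{mono} and using $\psi=1/K_0'$, we find
\[
(\log H)'\ge-2(\Lambda+C_0)K_0'\quad\text{on }[0,t),\qquad\text{where }2C_0=A+C\delta_0 .
\]
One more integration and the continuity of $H$ give
\[
H(t)\ge e^{-2(\Lambda+C_0)K_0(t)}H(0)>0 .
\]
In particular $H$ has no first zero in $[0,\delta_0]$, so this estimate holds on the whole interval. Taking square roots proves \eqref{main}.\qed

\begin{remark}
The part of $\Omega$ beyond the collar was used only through Green's formula \eqref{H1}. So $C_0$ and $C_1$ do not depend on the metric or the topology there. Note also that \eqref{mono} says that $\log H+CK_0^2$ is a convex function of $K_0$ for $0\le t\le\delta_0$, which is a version of the three spheres theorem for the hypersurfaces $\Sigma_t$.
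\end{remark}

\subsection{Sharpness of Theorem \ref{thm1}}\label{sharp}
The first example, also used in \cite{GT,WZ}, shows that $K_0$ cannot be lowered in general. The second shows that $K$ can.

\begin{example}[Euclidean balls]
On the unit ball of $\R^{n+1}$ we have $\kappa(t)=\Theta(t)=(1-t)^{-1}$, so $K_0(t)=K(t)=-\log(1-t)$. A homogeneous harmonic polynomial $u$ of degree $\ell$ has $\Lambda=\ell$ and
\[
\|u\|_{L^2(\Sigma_t)}=(1-t)^{\ell+n/2}\|u\|_{L^2(M)}=e^{-(\Lambda+n/2)K_0(t)}\|u\|_{L^2(M)} .
\]
\end{example}

\begin{example}[Prolate spheroids]
Let $\Omega=\{x_1^2+x_2^2+x_3^2/b^2\le1\}\subset\R^3$ with $b>1$. The principal curvatures of $M$ are $k_1=b/w^3$ and $k_2=b/w$, where $w$ runs from $1$ at the poles to $b$ at the equator. Hence $\kappa(0)=b$ and $\Theta(0)=2b-b^{-2}$, so
\[
K(t)-K_0(t)=\tfrac12\,(b-b^{-2})\,t^2+O(t^3).
\]
For fixed $t>0$, the first lower bound in \eqref{main} therefore exceeds the second by a factor that grows exponentially with $\Lambda$.
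\end{example}

\end{document}
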